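\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\KN}{\barwedge}

\begin{document}

\title{A short proof of the complex Goldberg-Sachs theorem\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Taghavi-Chabert's theorem that a maximal totally null distribution $\mcN$ on a complex Riemannian manifold of dimension at least five is integrable, together with its orthogonal complement, if the Weyl and Cotton-York tensors are degenerate along $\mcN$ and the Weyl tensor is otherwise generic. The difference of two traces of the Bianchi identity decouples the obstructions to integrability. Genericity is thereby reduced to the invertibility of one explicit endomorphism of $\bigwedge^2\mcN$ and, in odd dimensions, one of $\mcN$.

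We then treat the versions of the theorem for more degenerate Weyl tensors, for several null distributions, and for real metrics.
\end{abstract}

\section{Introduction and motivation}
In four dimensions, the theorem of Goldberg and Sachs \cite{GS} ties the repeated principal null directions of a vacuum spacetime to its shearfree null geodesic congruences. The vacuum equations can be replaced by a condition on the Cotton-York tensor \cite{KT,RS}, and for complex metrics the congruences become foliations by totally null surfaces \cite{PH}. For a Weyl tensor of type II, the passage from curvature to integrability is very brief: in the notation of Newman and Penrose \cite{NP}, the Bianchi identity gives $\kappa\Psi_2=\sigma\Psi_2=0$.

Taghavi-Chabert extended this implication to five-dimensional spacetimes \cite{TC11}, and then to all dimensions \cite[Theorem 1.1]{TC12}. He observed that part of the Bianchi identity is a homogeneous linear system for the connection components that obstruct integrability. His proof expands the identity in components, selects a square subsystem of size $\frac12m^2(m-1)$, where $m$ is the rank of the distribution, and studies its determinant through a block decomposition. Two more subsystems are needed in odd dimensions. The theorem is quoted or reformulated in \cite{TCe,TCo,Ba,BC}, but we know of no other proof in arbitrary dimension.

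Our aim is to prove it in nearly as few steps as in four dimensions. In \cite{TC12}, the Weyl tensor is called generic when its components obey no algebraic relations besides those imposed by its symmetries and by the hypotheses. We shall only need to exclude one explicit relation.

\begin{thm}\label{thm-main}
Let $(\mcM,g)$ be a complex Riemannian manifold of dimension $n=2m+\epsilon\geq5$, $\epsilon\in\{0,1\}$, with Weyl tensor $C$ and Cotton-York tensor $A$. Let $\mcN$ be a totally null holomorphic distribution of rank $m$ such that
\begin{align}\label{eq-hyp}
C(X,Y,Z,\cdot)&=0\,, & A(Z,X,Y)&=0\,, & &\text{for all } X,Y\in\Gamma(\mcN^\perp),\ Z\in\Gamma(\mcN).
\end{align}
If $C$ is otherwise generic, then $\mcN$ and $\mcN^\perp$ are integrable.

More precisely, the polynomial $\Delta$ of Definition \ref{def-Delta} is not identically zero on the space of algebraic Weyl tensors obeying \eqref{eq-hyp}, and $\mcN$ and $\mcN^\perp$ are integrable on every open set in which the points with $\Delta(C)\neq0$ are dense.
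\end{thm}

When $\mcM$ is connected, it is therefore enough that $\Delta(C)\neq0$ at a single point.

We take from \cite{TC12} the filtration of the curvature tensors and the idea of reading the Bianchi identity as a linear system. What replaces the analysis of that system is the identity \eqref{eq-key}, which constrains the derivative of $\mcN$ in one direction at a time. To see that $\Delta\neq0$, we evaluate it on one tensor. This tensor is classical: it is the Weyl part of the curvature of the generalised complex space forms of Tricerri and Vanhecke \cite{TV}, and of their odd-dimensional analogues \cite{ABC}. The theorem of \cite{TV} that the former are K\"ahler in dimensions six and higher, unless they have constant curvature, is a precursor of this step. None of these results is assumed below. We use only the symmetries of $C$ and $A$, the Bianchi identity and the Frobenius theorem.

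Section \ref{sec-algebra} defines $\Delta$ and shows that it is non-zero. Section \ref{sec-geometry} records two elementary facts about the connection, and section \ref{sec-GS} completes the proof of Theorem \ref{thm-main}. Section \ref{sec-further}, which is not needed for that proof, recovers the other integrability theorems of \cite{TC12}.

\section{Algebraic preliminaries}\label{sec-algebra}
Let $(V,g)$ be a complex vector space of dimension $n=2m+\epsilon\geq 5$ with a non-degenerate symmetric form, and $N$ a totally null subspace of dimension $m$. A \emph{null basis} consists of a basis $e_1,\dots,e_m$ of $N$, a basis $\te_1,\dots,\te_m$ of a totally null subspace $\tN$ with $g(e_i,\te_j)=\delta_{ij}$, and, if $\epsilon=1$, a unit vector $e_0$ orthogonal to $N\oplus\tN$. We set $\eta:=g(e_0,\cdot)$. The indices $i,j$ run from $1$ to $m$. \emph{In even dimensions, all terms containing $e_0$ or $\eta$ are to be omitted.}

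\subsection{Weights and levels}
We give the vectors of $N$, $\mathbb{C}e_0$ and $\tN$ the \emph{weights} $1$, $0$ and $-1$ respectively. The metric pairs only vectors of opposite weights. A covariant tensor has \emph{level $k$} if it vanishes on all arguments of total weight greater than $-k$.

Recall that $A$ is skew in its last two arguments and has zero cyclic sum.

\begin{lem}\label{lem-level}
Conditions \eqref{eq-hyp} hold if and only if $C$ has level $0$ and $A$ has level $-1$.
\end{lem}

\begin{proof}
Assume \eqref{eq-hyp}. Among four vectors of positive total weight, at most one lies in $\tN$. If none does, use the symmetries of $C$ to move a vector of $N$ to the third slot. If one does, move it to the last slot. Then either the third vector lies in $N$, or the first two do and we apply the cyclic identity. In each case $C$ vanishes. Three vectors of total weight at least $2$ lie in $N^\perp$, and two of them lie in $N$, so $A$ vanishes on them, again directly or by the cyclic identity. For the converse, note that by skew-symmetry we may take one of $X,Y$ in \eqref{eq-hyp} to lie in $N$.
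\end{proof}

\subsection{The genericity condition}
\begin{defn}\label{def-Delta}
Given a Weyl tensor $C$ of level $0$, define endomorphisms $L$, $\Psi$ of $N$ and $\Phi$ of $\bigwedge^2N$ by
\begin{align*}
LS&:=\sum_{i,j}C(e_i,\te_i,S,\te_j)\,e_j\,,\\
\Phi(S\wedge T)&:=LS\wedge T+S\wedge LT+\sum_{i,j}C(S,T,\te_i,\te_j)\,e_i\wedge e_j\,,\\
\Psi S&:=LS+\sum_iC(S,e_0,\te_i,e_0)\,e_i\,.
\end{align*}
Set $\Delta(C):=\det\Phi$ if $\epsilon=0$, and $\Delta(C):=\det\Phi\cdot\det\Psi$ if $\epsilon=1$.
\end{defn}

These maps do not depend on the null basis. Indeed, the sums are contractions over dual bases, the sign of $e_0$ cancels, and adding vectors of higher weight to $\te_i$ or $e_0$ has no effect because $C$ has level $0$.

For $2$-forms $\alpha,\beta$ and a symmetric form $h$, write
\begin{align*}
(\alpha\circ\beta)(X,Y,Z,W)&:=2\alpha(X,Y)\beta(Z,W)+\alpha(X,Z)\beta(Y,W)-\alpha(X,W)\beta(Y,Z)\,,\\
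(g\KN h)(X,Y,Z,W)&:=g(X,Z)h(Y,W)+g(Y,W)h(X,Z)-g(X,W)h(Y,Z)-g(Y,Z)h(X,W)\,.
\end{align*}
Both $\alpha\circ\alpha$ and $g\KN h$ have the symmetries of a Riemann tensor. The trace of $g\KN h$ over $X,Z$ is $(n-2)h+(\operatorname{tr}h)g$.

\begin{prop}\label{prop-nonzero}
The polynomial $\Delta$ is not identically zero.
\end{prop}

\begin{proof}
Let $\omega$ be the $2$-form whose only non-zero components are $\omega(e_i,\te_i)=-\omega(\te_i,e_i)=1$. The trace of $\omega\circ\omega$ is $-3(g-\eta\otimes\eta)$. Hence, with $b:=3/(n-2)\leq 1$ and a suitable constant $a$,
\begin{align}\label{eq-witness}
C:=\omega\circ\omega-g\KN(a\,g+b\,\eta\otimes\eta)
\end{align}
is a Weyl tensor. It vanishes unless its arguments have total weight zero, so it has level $0$. For $S=\sum S_ie_i$ and $T=\sum T_ie_i$, we read off
\begin{gather*}
\sum_iC(e_i,\te_i,S,\te_j)=(2m+1+2a)S_j\,,\qquad C(S,e_0,\te_i,e_0)=-(2a+b)S_i\,,\\
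C(S,T,\te_i,\te_j)=(1-2a)(S_iT_j-S_jT_i)\,.
\end{gather*}
Thus $\Phi=(4m+4)\,\mathrm{Id}$ and, if $\epsilon=1$, $\Psi=(2m+1-b)\,\mathrm{Id}$. Both are invertible.
\end{proof}

\section{The geometry of almost null structures}\label{sec-geometry}
Fix a local null frame adapted to $\mcN$, and let $\nabla$ be the Levi-Civita connection. For a vector field $X$ and for $S,T\in\Gamma(\mcN)$, set
\begin{align*}
\gamma_X(S,T)&:=g(\nabla_XS,T)\,, & p_X(S)&:=g(\nabla_XS,e_0)\,.
\end{align*}
These expressions are tensorial, and $\gamma_X$ is skew, so it is a linear form on $\bigwedge^2\mcN$. The parts of $\nabla_X$ that lower weights by two and by one are the skew endomorphisms $u_X$ and $v_X$ given by
\begin{align}\label{eq-uv}
u_XS&=\sum_j\gamma_X(S,e_j)\,\te_j\,, & v_XS&=p_X(S)\,e_0\,, & v_Xe_0&=-\sum_jp_X(e_j)\,\te_j\,,
\end{align}
and $u_Xe_0=u_X\te_j=v_X\te_j=0$. The remainder $\nabla_X-u_X-v_X$ does not lower weights.

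\begin{lem}\label{lem-int}
If $\gamma_X=0$ for all $X\in\Gamma(\mcN^\perp)$ and $p_X=0$ for all $X\in\Gamma(\mcN)$, then $\mcN$ and $\mcN^\perp$ are integrable.
\end{lem}

\begin{proof}
Let $S,T\in\Gamma(\mcN)$. Then $\nabla_ST$ is orthogonal to $\mcN^\perp$, so $[S,T]\in\Gamma(\mcN)$. Also, $g([e_0,S],T)=\gamma_{e_0}(S,T)+p_S(T)=0$, so $[e_0,S]\in\Gamma(\mcN^\perp)$. Now apply the Frobenius theorem.
\end{proof}

An endomorphism $u$ acts on covariant tensors by $(u\cdot F)(S_1,\dots,S_r):=-\sum_lF(S_1,\dots,uS_l,\dots,S_r)$. Only the case $k=0$ of the next lemma is needed for Theorem \ref{thm-main}.

\begin{lem}\label{lem-Bianchi}
Suppose that $C$ has level $k$ and $A$ has level $k-1$.
\begin{enumerate}
\item[(i)] On four arguments of total weight $w\geq1-k$, we have $\nabla_XC=u_X\cdot C+v_X\cdot C$. The second term vanishes if $w\geq2-k$, and both vanish if $w\geq3-k$.
\item[(ii)] If $(X,Y,Z;S,T)$ has total weight at least $2-k$, then
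\begin{align}\label{eq-Bianchi}
(\nabla_XC)(Y,Z,S,T)+(\nabla_YC)(Z,X,S,T)+(\nabla_ZC)(X,Y,S,T)=0\,.
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
For (i), differentiate the equation $C(S_1,S_2,S_3,S_4)=0$ along $X$. A part of $\nabla_XS_l$ can contribute only if it brings the total weight down to $-k$ or less.

For (ii), the Bianchi identity says that, up to a sign convention, the left-hand side of \eqref{eq-Bianchi} is the cyclic sum over $X,Y,Z$ of $g(X,T)A(S,Y,Z)-g(X,S)A(T,Y,Z)$. When a metric factor is non-zero, the arguments of the accompanying $A$ have total weight at least $2-k$, so the term vanishes.
\end{proof}

\section{The Goldberg-Sachs theorem}\label{sec-GS}
\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-nonzero}, $\Delta$ is a non-zero polynomial. By continuity, it remains to verify the hypotheses of Lemma \ref{lem-int} at the points where $\Delta(C)\neq0$. By Lemma \ref{lem-level}, we may use Lemma \ref{lem-Bianchi} with $k=0$.

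Let $X,S,T$ have total weight at least $2$. We take two traces of \eqref{eq-Bianchi}. First, apply it to $(X,e_i,\te_i;S,T)$ and sum over $i$. Second, apply it to $(E,S,T;E^*,X)$ and sum over the frame vectors $E$, where $e_i^*=\te_i$, $\te_i^*=e_i$ and $e_0^*=e_0$. In the second sum, two of the three terms drop out because $C$ is tracefree. In both, the derivatives along $\te_i$ vanish, since their arguments $e_i,X,S,T$ have total weight at least $3$. What is left is
\begin{align*}
\sum_i(\nabla_XC)(e_i,\te_i,S,T)+\sum_i(\nabla_{e_i}C)(\te_i,X,S,T)&=0\,,\\
(\nabla_{e_0}C)(e_0,X,S,T)+\sum_i(\nabla_{e_i}C)(\te_i,X,S,T)&=0\,.
\end{align*}
Subtracting, we obtain
\begin{align}\label{eq-key}
\sum_i(\nabla_XC)(e_i,\te_i,S,T)=(\nabla_{e_0}C)(e_0,X,S,T)\,.
\end{align}

Take $S,T\in\Gamma(\mcN)$, and either $X\in\Gamma(\mcN)$ or $X=e_0$. The right-hand side of \eqref{eq-key} vanishes, in the first case because its arguments have total weight $3$, and in the second by skew-symmetry. On the left the total weight is $2$, so $\nabla_XC$ may be replaced by $u_X\cdot C$. By \eqref{eq-uv},
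\begin{align*}
0&=-\sum_i\Big(C(u_Xe_i,\te_i,S,T)+C(e_i,\te_i,u_XS,T)+C(e_i,\te_i,S,u_XT)\Big)\\
&=\sum_{i,j}C(S,T,\te_i,\te_j)\,\gamma_X(e_i,e_j)+\gamma_X(S,LT)+\gamma_X(LS,T)\;=\;\gamma_X\big(\Phi(S\wedge T)\big)\,.
\end{align*}
Since $\Phi$ is invertible, $\gamma_X=0$ and $u_X=0$ for all $X\in\Gamma(\mcN^\perp)$. This proves the theorem in even dimensions.

In odd dimensions, take next $X,S\in\Gamma(\mcN)$ and $T=e_0$. The right-hand side of \eqref{eq-key} now has arguments of total weight $2$, and vanishes because $u_{e_0}=0$. On the left, $\nabla_XC$ may be replaced by $v_X\cdot C$, because $u_X=0$. By \eqref{eq-uv},
\begin{align*}
0&=-\sum_i\Big(C(v_Xe_i,\te_i,S,e_0)+C(e_i,\te_i,S,v_Xe_0)\Big)\\
&=\sum_iC(S,e_0,\te_i,e_0)\,p_X(e_i)+p_X(LS)\;=\;p_X(\Psi S)\,.
\end{align*}
Since $\Psi$ is invertible, $p_X=0$ for all $X\in\Gamma(\mcN)$.
\end{proof}

\begin{rem}
The condition $\Delta(C)\neq0$ is sufficient rather than necessary. By Lemma \ref{lem-Bianchi}(i), the equations \eqref{eq-Bianchi} form a homogeneous linear system in precisely the unknowns of Lemma \ref{lem-int}. Integrability thus follows wherever this system has only the trivial solution. That includes the points where the determinants used in \cite{TC12} are non-zero, as they come from the same system. The content of the theorem is that the system generically has only the trivial solution.
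\end{rem}

\section{Further degeneracy}\label{sec-further}
\subsection{Weyl tensors of higher level}
If $C$ has level $k>0$, then $\Delta(C)=0$, and a different genericity condition is required. The next theorem, together with Theorem \ref{thm-main}, gives the integrability theorems of \cite[\S\S4.1, 4.2]{TC12}. In even dimensions, our levels are twice the indices used there.

\begin{thm}\label{thm-higher}
Let $\mcN$ be a totally null holomorphic distribution of rank $m$ on a complex Riemannian manifold of dimension $2m+\epsilon\geq5$. Let $k\in\{2,4\}$ if $\epsilon=0$, and $k\in\{1,2,3,4\}$ if $\epsilon=1$. If $C$ has level $k$ and is otherwise generic, and $A$ has level $k-1$, then $\mcN$ and $\mcN^\perp$ are integrable.
\end{thm}

Again the genericity condition is explicit. Let $C_k$ be the tensor that agrees with $C$ on arguments of total weight $-k$ and vanishes on those of any other total weight. Let $\mathfrak u$ and $\mathfrak v$ be the spaces of endomorphisms $u$ and $v$ of the form \eqref{eq-uv}, with arbitrary $\gamma\in\bigwedge^2N^*$ and $p\in N^*$. Throughout this subsection, $Y$ and $Z$ have weight $-1$. We require the following on a dense set of points.
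\begin{itemize}
\item If $k\geq2$: no non-zero element of $\mathfrak u$ or of $\mathfrak v$ annihilates all the $2$-forms $C_k(Y,Z,\cdot,\cdot)$.
\item If $k=1$: no non-zero element of $\mathfrak u$ annihilates all the $2$-forms $C_1(Y,e_0,\cdot,\cdot)$, and the linear forms $\varphi_Y:=C(Y,e_0,\cdot,Y)|_N$ span $N^*$.
\end{itemize}
These are maximal rank conditions, so they define Zariski open subsets of the space of Weyl tensors of level $k$.

\begin{proof}
We first verify the hypotheses of Lemma \ref{lem-int} under these conditions, evaluating each term of \eqref{eq-Bianchi} by Lemma \ref{lem-Bianchi}(i). We then show that the open sets are non-empty.

\medskip\noindent\textbf{Case $k\geq2$.}
Apply \eqref{eq-Bianchi} to $(X,Y,Z;S,T)$, where $X$ has weight $0$ or $1$ and $S,T$ have total weight $4-k$. Only the derivative along $X$ survives. As $u_XY=u_XZ=0$, the equation says that $u_X$ annihilates $C_k(Y,Z,\cdot,\cdot)$. Hence $u_X=0$. The same argument, with $X$ of weight $1$ and $S,T$ of total weight $3-k$, then gives $v_X=0$.

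\medskip\noindent\textbf{Case $k=1$.}
Let $X,S,T\in\Gamma(\mcN)$. Applied to $(X,Y,e_0;S,T)$, equation \eqref{eq-Bianchi} says that $u_X$ annihilates $C_1(Y,e_0,\cdot,\cdot)$. Hence $u_X=0$. Applied to $(X,T,Y;S,Y)$, it now reads
\begin{align*}
p_X(T)\varphi(S)+p_X(S)\varphi(T)=p_T(X)\varphi(S)+p_T(S)\varphi(X)
\end{align*}
for $\varphi=\varphi_Y$, and so for every $\varphi\in N^*$. Put $T=e_i$, $\varphi=g(\te_i,\cdot)$ and sum over $i$. This gives $m\,p_X(S)=p_S(X)$, whence $(m^2-1)p_X(S)=0$ and $v_X=0$. Finally, applied to $(e_0,S,T;Y,e_0)$, equation \eqref{eq-Bianchi} now says that $u_{e_0}$ annihilates $C_1(Y,e_0,\cdot,\cdot)$. Hence $u_{e_0}=0$.

\medskip\noindent\textbf{Existence of generic tensors.}
Identify bivectors with $2$-forms by means of $g$, and set $\sigma_{ij}:=e_i\wedge e_j$ and $\theta_j:=e_j\wedge e_0$, so that $\sigma_{ij}(\te_i,\te_j)=\theta_j(\te_j,e_0)=1$ for $i\neq j$. The form $D_\lambda:=\sum_i\lambda_i\,\te_i\wedge e_i$ satisfies
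\begin{align*}
(u\cdot D_\lambda)(e_i,e_j)&=(\lambda_i+\lambda_j)\gamma(e_i,e_j)\,, & (v\cdot D_\lambda)(e_i,e_0)&=\lambda_i\,p(e_i)\,.
\end{align*}
So if all $\lambda_i>0$, no non-zero element of $\mathfrak u$ or $\mathfrak v$ annihilates it. Next, if $\beta$ is a $2$-form with $\beta(N,\cdot)=0$, then $\omega\circ\beta+\beta\circ\omega$ has the Riemann symmetries by polarisation. Its trace is $(S,T)\mapsto3\beta(S^-,T)+3\beta(T^-,S)$, where $S^-$ is the component of $S$ in $\tN$. This trace is zero for $\beta=\sigma_{12}$, and is $3h$ for $\beta=\theta_1$, where $h:=g(e_1,\cdot)\otimes\eta+\eta\otimes g(e_1,\cdot)$.

\begin{itemize}
\item For $k=1$, take $C=\omega\circ\theta_1+\theta_1\circ\omega-b\,g\KN h$, with $b=3/(n-2)$. For $S\in N$,
\[
C(Y,e_0,S,Z)=2g(e_1,Y)g(S,Z)+(1-b)g(S,Y)g(e_1,Z)\,.
\]
Hence $C(\te_1,e_0,\cdot,\cdot)=D_{(3-b,2,\dots,2)}$, and the forms $\varphi_Y=(3-b)g(e_1,Y)g(\cdot,Y)$ span $N^*$.

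\item For $k=2$, take $C=\omega\circ\sigma_{12}+\sigma_{12}\circ\omega$. Then $C(\te_1,\te_2,\cdot,\cdot)=D_{(3,3,2,\dots,2)}$.

\item For $k=3$, take $C=\sum_{j\geq2}(\sigma_{1j}\otimes\theta_j+\theta_j\otimes\sigma_{1j})$. Then $C(\te_1,\te_j,\cdot,\cdot)=\theta_j$ for $j\geq2$. If $u\cdot\theta_j=ue_j\wedge e_0$ vanishes for all $j\geq2$, then $\gamma=0$, since $\gamma$ is skew. If $v\cdot\theta_2=e_2\wedge ve_0$ vanishes, then $p=0$.

\item For $k=4$, take $C=\sum_{i<j}\sigma_{ij}\otimes\sigma_{ij}$. Then $C(\te_i,\te_j,\cdot,\cdot)=\sigma_{ij}$. An element $z$ of $\mathfrak u$ or $\mathfrak v$ maps $N$ into a complement of $N$. So if $ze_i\wedge e_j+e_i\wedge ze_j=0$ for all $i<j$, then $z|_N=0$, and hence $z=0$.
\end{itemize}
The last two are Weyl tensors because, in each summand, the two factors span planes that are mutually orthogonal and share a line. In all four cases $C=C_k$, so $C$ has level $k$.
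\end{proof}

\subsection{Multiple null structures and real versions}
A null frame determines $2^m$ totally null distributions $\mcN_I$, where $I\subset\{1,\dots,m\}$ and $\mcN_I$ is spanned by the $e_i$ with $i\in I$ and the $\te_i$ with $i\notin I$. The following is the analogue of the type D case given in \cite[\S5.3]{TC12}.

\begin{thm}\label{thm-multi}
Let $n\geq5$, and let $\mcB$ be a family of subsets of $\{1,\dots,m\}$. If \eqref{eq-hyp} holds for every $\mcN_I$ with $I\in\mcB$, and $C$ is otherwise generic, then all these $\mcN_I$ and their orthogonal complements are integrable.
\end{thm}

\begin{proof}
Let $W_\mcB$ be the space of Weyl tensors obeying these conditions, and $\Delta_I$ the polynomial attached to $\mcN_I$. The tensor \eqref{eq-witness} built for $\mcN_I$ is invariant under the rescalings $(e_i,\te_i)\mapsto(t_ie_i,t_i^{-1}\te_i)$. Each of its non-zero components therefore contains $e_i$ as often as $\te_i$, and has total weight zero with respect to all $2^m$ distributions. So this tensor lies in $W_\mcB$, and $\Delta_I$ is non-zero on it. It follows that $\prod_{I\in\mcB}\Delta_I$ is a non-zero polynomial on $W_\mcB$. Theorem \ref{thm-main} applies to each $\mcN_I$ where this product does not vanish.
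\end{proof}

\begin{rem}
The real version \cite[\S5.4]{TC12} also follows. Our computations hold unchanged for smooth subbundles of the complexified tangent bundle of a pseudo-Riemannian manifold, where, as in that reference, integrable means involutive. The frame is chosen there so that complex conjugation permutes the $\mcN_I$. Since $C$ and $A$ are real, we may enlarge $\mcB$ to be stable under conjugation. Then $W_\mcB$ is the complexification of its real points, so $\prod_{I\in\mcB}\Delta_I$ does not vanish identically on them.
\end{rem}

\section{Conclusion and outlook}
The equations $\gamma_X\circ\Phi=0$ and $p_X\circ\Psi=0$ play the part of $\kappa\Psi_2=\sigma\Psi_2=0$ in every dimension, and they turn the genericity assumption into a test that can be run on a given metric. The first of them holds for all $X\in\Gamma(\mcN^\perp)$ with no genericity assumption, so $\gamma_X$ always annihilates the image of $\Phi$. It may therefore be of use for Weyl tensors on the hypersurface $\Delta=0$, which we have not attempted to classify.

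\end{document}
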